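\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\L}{\mathscr{L}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{{\operatorname{Re}\,}}
\renewcommand{\Im}{{\operatorname{Im}\,}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The horofunction boundary of a convex domain]{The horofunction boundary of\\ a Gromov hyperbolic convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

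\begin{abstract}
We prove that the horofunction and Gromov compactifications of a convex domain of $\C^q$ are topologically equivalent whenever its Kobayashi distance is Gromov hyperbolic. Neither boundary regularity nor boundedness is assumed. It follows that Abate's big and small horospheres coincide on all such domains. We also show that the approaching geodesics property holds if the domain is bounded with $C^1$ boundary, and that it fails in general, even for complex geodesics. This settles two questions of Arosio and Fiacchi. Finally we localize the result, and we deduce Julia's lemma for non-expanding maps of these domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the iteration theory of holomorphic maps rests on horospheres. In a domain $D\subset\C^q$ with Kobayashi distance $d_D$ and base point $p$, one would like to define the horospheres centered at $\xi\in\partial D$ as the sublevel sets of the function
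\begin{equation}\label{limit}
z\longmapsto\lim_{w\to\xi}\big[d_D(z,w)-d_D(w,p)\big].
\end{equation}
This limit may fail to exist, as it does in the bidisc. For this reason Abate \cite{Ab88} worked with the \textit{big horosphere} $E^b_p(\xi,R)$ and the \textit{small horosphere} $E^s_p(\xi,R)$. They are the sets where the lower limit, respectively the upper limit, is smaller than $\log R$. He showed in \cite{Ab90} that the two agree in bounded strongly convex domains with $C^3$ boundary.

Arosio, Fiacchi, Gontard and Guerini \cite{AFGG} turned the existence of \eqref{limit} into a comparison between the horofunction compactification $\overline D^H$ and the Gromov compactification $\overline D^G$. They proved that these are equivalent if the space has \textit{approaching geodesics}, meaning that the distance between two asymptotic rays tends to zero after a shift of the parameter. In a convex domain it suffices to know this for rays contained in complex geodesics, and one then speaks of \textit{approaching complex geodesics}. Their main theorem \cite[Theorem 1.2]{AFGG} gives the equivalence of $\overline D^H$, $\overline D^G$ and $\overline D$ for three classes of bounded domains:
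\begin{enumerate}
\item[(a)] strongly pseudoconvex domains with $C^2$ boundary;
\item[(b)] convex domains whose squeezing function tends to $1$ at the boundary;
\item[(c)] smooth convex domains of finite type.
\end{enumerate}

Later work has treated points of locally finite type of convex domains \cite{AF2,ABF}, conditions on the quotient invariant \cite{BC}, local Gromov model domains whose squeezing function tends to $1$ \cite{CGMS}, and the rate at which geodesics approach in strongly convex domains \cite{BCS}. In each case geodesics are shown to approach each other, under a hypothesis which forces the rescalings of the domain to be of a known form.

Gromov hyperbolic convex domains are far more numerous than those in (b) and (c). Their boundary can have conical points, or curvature concentrated on a null set \cite{Zim2}. Arosio and Fiacchi \cite[Questions 2 and 3]{AF1} asked whether $\overline D^H$ and $\overline D^G$ are equivalent for every bounded domain of this kind, and whether such a domain has approaching geodesics, or at least approaching complex geodesics. Our main result answers the first of these questions. A convex domain is \textit{$\C$-proper} if it contains no complex line.

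\begin{theorem}\label{main}
Let $D\subset\C^q$ be a $\C$-proper convex domain such that $(D,d_D)$ is Gromov hyperbolic. Then the horofunction compactification $\overline D^H$, the Gromov compactification $\overline D^G$ and the Euclidean end compactification $\overline D^*$ are topologically equivalent. In particular the limit \eqref{limit} exists for all $\xi\in\partial D$ and $p\in D$, and
$$E^b_p(\xi,R)=E^s_p(\xi,R),\qquad\forall\,R>0.$$
\end{theorem}

The equivalence of $\overline D^G$ and $\overline D^*$ is due to Bracci, Gaussier and Zimmer \cite{BGZ}; what is new concerns $\overline D^H$. Gromov hyperbolicity cannot be replaced by strict convexity together with any finite degree of smoothness (Example \ref{sharp}). Moreover, Theorem \ref{main} cannot be reached through approaching geodesics, because the other questions have a negative answer.

\begin{theorem}\label{approach}
\
\begin{enumerate}
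\item Every bounded Gromov hyperbolic convex domain with $C^1$ boundary has approaching geodesics.
\item For every $q\geq2$ there is a bounded Gromov hyperbolic convex domain in $\C^q$ which does not have approaching complex geodesics. Its boundary is smooth and strongly pseudoconvex except at one point.
\end{enumerate}
\end{theorem}

Point (1) applies to arbitrary real geodesic rays in the domains of class (c). The result of \cite{AFGG} for these domains covers only rays contained in complex geodesics, since the uniqueness of the real geodesic line from $0$ to $\infty$ in the model domains was left open there.

Our third result is local. Call $\xi\in\partial D$ a \textit{Gromov convexifiable} point if there are an open neighborhood $U$ of $\xi$, an injective holomorphic map $\Psi\colon U\to\C^q$ and a bounded Gromov hyperbolic convex domain $G$ such that $\Psi(U\cap D)=\Psi(U)\cap G$.

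\begin{theorem}\label{local}
Let $D\subset\C^q$ be a bounded domain. The limit \eqref{limit} exists at every Gromov convexifiable point $\xi\in\partial D$. If all the points of $\partial D$ are Gromov convexifiable, then $(D,d_D)$ is complete and $\overline D^H$ is topologically equivalent to $\overline D$.
\end{theorem}

The domains in (b) and (c) are Gromov hyperbolic, as recalled in \cite{AFGG}. For those in (a), every boundary point is Gromov convexifiable by Narasimhan's lemma and \cite{BB}, and $\overline D^G$ is equivalent to $\overline D$ by \cite{BB}. Thus Theorems \ref{main} and \ref{local} contain the three cases of \cite[Theorem 1.2]{AFGG}.

Theorem \ref{main} is proved by comparing angular derivatives instead of geodesics. Let $\H$ be the right half-plane. Take two holomorphic maps $\varphi_0,\varphi_1\colon\H\to D$ which stay at bounded distance along the real axis, and two holomorphic functions $\rho_0,\rho_1\colon D\to\H$. In Section \ref{sec:det} we show that the $2\times2$ matrix formed by the angular derivatives at $\infty$ of the maps $\rho_j\circ\varphi_k$ is singular. Otherwise, three successive rescalings of the family $(1-s)\varphi_0+s\varphi_1$ would produce an analytic disc in the boundary of a Gromov hyperbolic convex domain. In Section \ref{sec:main} we apply this identity to Lempert's complex geodesics and to their left inverses. Theorems \ref{approach} and \ref{local} are proved in Sections \ref{sec:approach} and \ref{sec:local}, and the last section concerns dynamics.

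The idea of rescaling along asymptotic geodesics comes from \cite{AFGG}. The compactness behind it is due to Frankel \cite{Fr}, and the use of boundary discs in rescaled domains as the obstruction to hyperbolicity is due to Zimmer \cite{Zim1,Zim2}. Our identity was suggested by an analogy with Hilbert geometry, where Gromov hyperbolicity forces the boundary to be $C^1$ (see \cite{Ben}). The technique of Section \ref{sec:local}, which integrates Royden's localization estimate along geodesics, appears in \cite{Sar,NOT}; see also \cite{BCS}.

\section{Background}\label{sec:background}

Let $(X,d)$ be a proper geodesic metric space and let $p\in X$.

\begin{definition}
The \textit{horofunction compactification} $\overline X^H$ is the closure of the set of functions $d(\cdot,w)-d(w,p)$, $w\in X$, for the topology of uniform convergence on compact subsets. The elements of $\partial_HX:=\overline X^H\setminus X$ are the \textit{horofunctions}. Two compactifications of $X$ are \textit{topologically equivalent} if $\id_X$ extends to a homeomorphism between them.
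\end{definition}

Write $(x|y)_p:=\frac12\big(d(x,p)+d(y,p)-d(x,y)\big)$. The space is \textit{Gromov hyperbolic} if there is $\delta\geq0$ such that
\begin{equation}\label{fourpoint}
(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta,\qquad\forall\,x,y,z,p\in X.
\end{equation}
Its Gromov boundary $\partial_GX$ is then the set of geodesic rays modulo the relation of being \textit{asymptotic}, that is, $\sup_td(\gamma(t),\sigma(t))<\infty$. We use the following facts from \cite[Chapter III.H]{BH}.
\begin{itemize}
\item If $w_n\to\xi\in\partial_GX$, then every limit of geodesic segments joining a fixed point to $w_n$ is a ray representing $\xi$. A sequence $(w_n')$ also tends to $\xi$ if and only if $(w_n|w_n')_p\to\infty$.
\item The distance from $p$ to a geodesic segment joining $x$ and $y$ differs from $(x|y)_p$ by at most a constant depending on $\delta$.
\item (Morse lemma) A quasi-geodesic segment or ray is at finite Hausdorff distance from any geodesic with the same endpoints. For segments the bound depends only on $\delta$ and on the quasi-geodesic constants.
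\end{itemize}

\begin{theorem}[{\cite[Proposition 4.6]{WW}}]\label{WW}
If $X$ is Gromov hyperbolic, then $\id_X$ extends to a continuous surjective map $\Phi\colon\overline X^H\to\overline X^G$, which sends $\partial_HX$ to $\partial_GX$.
\end{theorem}

Two geodesic rays $\gamma,\sigma$ are \textit{strongly asymptotic} if $d(\gamma(t),\sigma(t+T))\to0$ for some $T\in\R$. By \cite[Proposition 3.13]{AFGG} this is equivalent to
\begin{equation}\label{strong}
\lim_{t\to+\infty}\inf_{s\geq0}d(\gamma(t),\sigma(s))=0.
\end{equation}

We normalize the Kobayashi distance so that $d_\H(s,t)=|\log(t/s)|$ for $s,t>0$. The closed ball of $\H$ with center $1$ and radius $R$ is the Euclidean disc with diameter $[e^{-R},e^R]$, and $d_\H(1,e^{i\theta})=\log\frac{1+|\sin\theta|}{\cos\theta}$. Hence for all $a,b\in\H$,
\begin{equation}\label{halfplane}
\Big|\log\frac{\Re a}{\Re b}\Big|\leq d_\H(a,b),\qquad|a-b|\leq e^{d_\H(a,b)}\,\Re a,\qquad d_\H(a,|a|)\leq\log\frac{2|a|}{\Re a}.
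\end{equation}

\begin{definition}
Given holomorphic maps $\varphi\colon\H\to D$ and $\rho\colon D\to\H$, set
$$\langle\rho,\varphi\rangle:=\inf_{\zeta\in\H}\frac{\Re\rho(\varphi(\zeta))}{\Re\zeta}\in[0,+\infty).$$
\end{definition}

By the Julia--Wolff--Carath\'eodory theorem (see \cite{AbBook}) this number is the angular derivative of $\rho\circ\varphi$ at $\infty$:
\begin{equation}\label{JWC}
\lim_{t\to+\infty}\frac{\rho(\varphi(t\zeta))}{t}=\langle\rho,\varphi\rangle\,\zeta,\qquad\forall\,\zeta\in\H.
\end{equation}

Let now $D\subset\C^q$ be a $\C$-proper convex domain. The space $(D,d_D)$ is proper and geodesic \cite{Barth}. Denote by $\L(D)$ the set of complex affine functions $L$ with $L(D)\subset\H$, and by $L^\flat$ the linear part of $L$. By the separation theorem,
$$D=\bigcap_{L\in\L(D)}\{\Re L>0\},\qquad\overline D=\bigcap_{L\in\L(D)}\{\Re L\geq0\}.$$
The functionals $L^\flat$ span the dual of $\C^q$, because $D$ contains no complex line.

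\begin{theorem}[Lempert \cite{Lem}; see \cite{JP,BS} for this generality]\label{lempert}
Let $D$ be a $\C$-proper convex domain, let $z,w\in D$ and set $T:=e^{d_D(z,w)}$. There are holomorphic maps $\varphi\colon\H\to D$ and $\rho\colon D\to\H$ with $\rho\circ\varphi=\id_\H$, $\varphi(1)=z$ and $\varphi(T)=w$.
\end{theorem}

We denote by $\G$ the class of $\C$-proper convex domains $D\subset\C^q$ such that $(D,d_D)$ is Gromov hyperbolic. A domain has \textit{simple boundary} if every holomorphic map from a disc to its boundary is constant. The Euclidean end compactification $\overline D^*$ is obtained by adding to $\overline D$ its ends; it equals $\overline D$ when $D$ is bounded.

\begin{theorem}\label{known}
\
\begin{enumerate}
\item {\rm(\cite{Zim1})} Every domain in $\G$ has simple boundary.
\item {\rm(\cite[Theorem 1.5]{BGZ})} If $D\in\G$, then $\overline D^G$ and $\overline D^*$ are topologically equivalent.
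\item {\rm(\cite[Theorem 1.5]{Zim2})} A bounded convex domain $D$ belongs to $\G$ if every $\C$-proper convex domain which is a local Hausdorff limit of affine images of $D$ has simple boundary.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $D$ be a $\C$-proper convex domain and let $(x_n)$ be a sequence in $D$. A \textit{rescaling of $D$ at $(x_n)$} is a sequence $(A_n)$ of complex affine automorphisms of $\C^q$ such that $A_nD$ converges in the local Hausdorff topology to a $\C$-proper convex domain $\Omega$, and $A_nx_n$ converges to a point $x\in\Omega$.
\end{definition}

By a theorem of Frankel \cite{Fr}, a rescaling always exists after passing to a subsequence. For any rescaling, each compact subset of $\Omega$ is eventually contained in $A_nD$, and a limit of points outside $A_nD$ lies outside $\Omega$. Moreover $d_{A_nD}\to d_\Omega$ uniformly on compact subsets. For these facts see \cite[Section 3]{Zim2}.

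\begin{lemma}\label{rescale}
Let $(A_n)$ be a rescaling of $D$ at $(x_n)$ with limit $\Omega$.
\begin{enumerate}
\item If $D\in\G$, then $\Omega\in\G$.
\item Let $M\subset\C^m$ be a domain. Let $f_n$ be holomorphic maps with values in $D$, whose domains eventually contain any given compact subset of $M$. If $d_D(f_n(m_0),x_n)$ is bounded for some $m_0\in M$, then a subsequence of $(A_n\circ f_n)$ converges locally uniformly to a holomorphic map $M\to\Omega$. Similarly, geodesics $\gamma_n$ defined on intervals exhausting $\R$, with $d_D(\gamma_n(0),x_n)$ bounded, give in the limit a geodesic line of $\Omega$.
\item If $r_n\colon D\to\H$ are holomorphic and $(r_n(x_n))$ converges in $\H$, then a subsequence of $(r_n\circ A_n^{-1})$ converges locally uniformly to a holomorphic function $\Omega\to\H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequality \eqref{fourpoint} passes to the limit, which gives (1). Let $R>0$ and let $K$ be the closed $d_\Omega$-ball with center $x$ and radius $R+1$. For large $n$ the $d_{A_nD}$-distance from $A_nx_n$ to $\partial K$ exceeds $R$. The $d_{A_nD}$-ball with center $A_nx_n$ and radius $R$ is connected, so it lies in the compact set $K$. Since holomorphic maps are non-expanding, (2) follows from the theorems of Montel and Ascoli--Arzel\`a. Point (3) follows from Montel's theorem and the open mapping theorem.
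\end{proof}

From now on we pass to subsequences without mention when applying this lemma.

\section{An identity between angular derivatives}\label{sec:det}

This section is devoted to the following result.

\begin{theorem}\label{det}
Let $D\in\G$, and let $\varphi_0,\varphi_1\colon\H\to D$ be holomorphic maps such that
$$\sup_{t\geq1}d_D(\varphi_0(t),\varphi_1(t))<+\infty.$$
Then for all holomorphic functions $\rho_0,\rho_1\colon D\to\H$,
\begin{equation}\label{deteq}
\langle\rho_0,\varphi_0\rangle\langle\rho_1,\varphi_1\rangle=\langle\rho_0,\varphi_1\rangle\langle\rho_1,\varphi_0\rangle.
\end{equation}
\end{theorem}

\begin{remark}
The identity fails in the bidisc $\H\times\H$: take $\varphi_0(\zeta)=(\zeta,\zeta)$, $\varphi_1(\zeta)=(\zeta,2\zeta)$ and the two coordinate functions.
\end{remark}

We need two lemmas. The first says that in convex combinations of two discs the coefficient may be taken slightly complex.

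\begin{lemma}\label{complexcomb}
Let $\Omega$ be a $\C$-proper convex domain, and let $\psi_0,\psi_1\colon\H\to\Omega$ be holomorphic maps with $d_\Omega(\psi_0(t),\psi_1(t))\leq C$ for all $t>0$. For $s\in\C$ set $\psi_s:=(1-s)\psi_0+s\psi_1$. Then $\psi_s(\zeta)\in\Omega$ for all $(s,\zeta)$ in the open set
$$W:=\big\{(s,\zeta)\in\C\times\H:\ 2e^C|\zeta|\,|\Im s|<\min\{\Re s,1-\Re s\}\,\Re\zeta\big\}.$$
\end{lemma}

\begin{proof}
Let $(s,\zeta)\in W$ and $L\in\L(\Omega)$. Set $f_k:=L\circ\psi_k$ for $k=0,1$, and $E:=2e^C|\zeta|/\Re\zeta$. By the third inequality in \eqref{halfplane}, both $f_0(\zeta)$ and $f_1(\zeta)$ are at $d_\H$-distance at most $\log E$ from $f_1(|\zeta|)$. The second inequality then gives
$$|f_1(\zeta)-f_0(\zeta)|\leq E\,\big(\Re f_0(\zeta)+\Re f_1(\zeta)\big).$$
Therefore
\begin{align*}
\Re L(\psi_s(\zeta))&=(1-\Re s)\,\Re f_0(\zeta)+\Re s\,\Re f_1(\zeta)-\Im s\,\Im\big(f_1(\zeta)-f_0(\zeta)\big)\\
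&\geq\big(\min\{\Re s,1-\Re s\}-E|\Im s|\big)\big(\Re f_0(\zeta)+\Re f_1(\zeta)\big)>0.
\end{align*}
Since $L$ is arbitrary, $\psi_s(\zeta)\in\Omega$.
\end{proof}

The second lemma is the point where the absence of boundary discs is used. For $c>0$ consider the wedge
$$T_c:=\{(\sigma,\zeta)\in\C\times\H:\ |\Im\sigma|<c\,\Re\zeta\}.$$

\begin{lemma}\label{wedge}
Let $\Omega\in\G$, and let $F\colon T_c\to\Omega$ be a holomorphic map which is affine in the variable $\sigma$. Assume that there are holomorphic functions $r_0,r_1\colon\Omega\to\H$ and real numbers $\alpha_0,\alpha_1$ such that
\begin{equation}\label{linear}
r_j(F(\sigma,\zeta))=\zeta+i\alpha_j\sigma\quad\text{on }T_c,\qquad j=0,1.
\end{equation}
Then $\alpha_0=\alpha_1$.
\end{lemma}

\begin{proof}
Write $F(\sigma,\zeta)=\chi(\zeta)+\sigma v(\zeta)$, with $\chi$ and $v$ holomorphic on $\H$, and use this formula to extend $F$ to $\C\times\H$. If $L\in\L(\Omega)$, then $\Re L(F(\sigma,\zeta))>0$ for all real $\sigma$. So the holomorphic function $L^\flat\circ v$ has zero real part, and is constant. It follows that $v$ is a constant vector and that $\Omega+\R v=\Omega$.

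There is nothing to prove if $\alpha_0=\alpha_1=0$. Otherwise, exchanging the indices and replacing $\sigma$ by $-\sigma$ if needed, we may assume that $\alpha_0>0$. For $\zeta\in\H$ the set
$$I_\zeta:=\{y\in\R:\ F(iy,\zeta)\in\Omega\}$$
is an open interval containing $(-c\,\Re\zeta,c\,\Re\zeta)$. By analytic continuation $r_0(F(iy,\zeta))=\zeta-\alpha_0y$ for all $y\in I_\zeta$. Since $\Re r_0>0$, the number $m(\zeta):=\sup I_\zeta$ is at most $\Re\zeta/\alpha_0$. Thus
$$\mu:=\inf_{\zeta\in\H}\frac{m(\zeta)}{\Re\zeta}\in[c,1/\alpha_0],$$
and $F$ maps the domain $T':=\{(\sigma,\zeta)\in\C\times\H:\,-c\,\Re\zeta<\Im\sigma<\mu\,\Re\zeta\}$ into $\Omega$.

Choose $\zeta_n=a_n+ib_n\in\H$ such that $m(\zeta_n)/a_n\to\mu$, and set
$$F_n(\sigma,\zeta):=F(a_n\sigma,a_n\zeta+ib_n),\qquad r_{j,n}:=\frac{r_j-ib_n}{a_n}.$$
Then $F_n(T')\subset\Omega$, the functions $r_{j,n}$ take values in $\H$, and $F_n$, $r_{j,n}$ satisfy \eqref{linear}. Let $(A_n)$ be a rescaling of $\Omega$ at the points $F_n(0,1)$. Lemma \ref{rescale} gives a limit domain $\widehat\Omega\in\G$, a map
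$$\widehat F(\sigma,\zeta)=\widehat\chi(\zeta)+\sigma\widehat v,\qquad\widehat F(T')\subset\widehat\Omega,$$
and functions $\widehat r_j\colon\widehat\Omega\to\H$, which again satisfy \eqref{linear}. The maps being affine in $\sigma$, the convergence $A_n\circ F_n\to\widehat F$ is locally uniform on the whole of $\C\times\H$. Since $F_n(im(\zeta_n)/a_n,1)\notin\Omega$, we obtain $\widehat F(i\mu,1)\notin\widehat\Omega$.

Consider the holomorphic map $\beta(\zeta):=\widehat F(i\mu\zeta,\zeta)$ on $\H$. It takes values in the closure of $\widehat\Omega$, because $\Im(i\mu\zeta)=\mu\,\Re\zeta$, and $\beta(1)\notin\widehat\Omega$. Choose $L\in\L(\widehat\Omega)$ with $\Re L(\beta(1))=0$. By the minimum principle $\Re L\circ\beta\equiv0$, so that $\beta(\H)\subset\partial\widehat\Omega$. By Theorem \ref{known}(1) the map $\beta$ is constant. This means that
$$\widehat F(\sigma,\zeta)=\beta(1)+(\sigma-i\mu\zeta)\widehat v.$$
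In particular $\widehat F(i\mu t,1+t)=\widehat F(0,1)$ for all small real $t$. Applying $\widehat r_j$ we find $1+t-\alpha_j\mu t=1$. Hence $\alpha_0=1/\mu=\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Let $C$ be the supremum in the statement. For $s\in[0,1]$ the map $\varphi_s:=(1-s)\varphi_0+s\varphi_1$ takes values in $D$, and we set
$$a_j(s):=\langle\rho_j,\varphi_s\rangle,\qquad j=0,1.$$
If $a_j(0)=0$ for some $j$, then $a_j(1)=0$ by \eqref{halfplane} and \eqref{JWC}, and both sides of \eqref{deteq} vanish. Assume then that $a_0(0)>0$ and $a_1(0)>0$. We will prove that $a_0/a_1$ is constant on $[0,1]$, which gives \eqref{deteq}.

\smallskip
\textit{Step 1: rescaling at infinity.} Let $(A_n)$ be a rescaling of $D$ at the points $\varphi_0(t_n)$, where $t_n\to+\infty$, and let $\Omega\in\G$ be its limit. Notice that $\rho_j(\varphi_0(t_n))/t_n\to a_j(0)\in\H$. By Lemma \ref{rescale} we may define
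$$\psi_k(\zeta):=\lim_{n\to\infty}A_n\varphi_k(t_n\zeta)\quad(k=0,1),\qquad r_j:=\lim_{n\to\infty}\frac{\rho_j\circ A_n^{-1}}{t_n}\quad(j=0,1).$$
These are holomorphic maps $\psi_k\colon\H\to\Omega$ and $r_j\colon\Omega\to\H$, and $d_\Omega(\psi_0(t),\psi_1(t))\leq C$ for all $t>0$. Let $\psi_s$ and $W$ be as in Lemma \ref{complexcomb}. Since $A_n$ is affine, $A_n\varphi_s(t_n\zeta)\to\psi_s(\zeta)$ for all $s\in[0,1]$. So \eqref{JWC} yields
\begin{equation}\label{product}
r_j(\psi_s(\zeta))=a_j(s)\,\zeta,\qquad\forall\,s\in[0,1],\ \zeta\in\H.
\end{equation}
In particular $a_j(s)=r_j(\psi_s(1))$ is positive and continuous on $[0,1]$.

For each $\zeta\in\H$ the slice $W_\zeta:=\{s:(s,\zeta)\in W\}$ is an open rhombus with diagonal $(0,1)$, and $W_\zeta\subset W_1$. By Lemma \ref{complexcomb} the function $s\mapsto r_j(\psi_s(1))$ extends $a_j$ holomorphically to $W_1$. The identity principle, applied on each $W_\zeta$, shows that \eqref{product} holds for all $(s,\zeta)\in W$.

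\smallskip
\textit{Step 2: rescaling at a point of the imaginary axis.} Fix $s_0\in(0,1)$ and set
$$\alpha_j:=\frac{a_j'(s_0)}{a_j(s_0)}\in\R,\qquad c:=\frac{\min\{s_0,1-s_0\}}{2e^C}.$$
Define
$$F_n(\sigma,\zeta):=\psi_{s_0+\sigma/n}\Big(i+\frac\zeta n\Big),\qquad r_{j,n}:=n\Big(\frac{r_j}{a_j(s_0)}-i\Big).$$
The map $F_n$ is affine in $\sigma$, and $r_{j,n}$ maps $\Omega$ to $\H$. If $(\sigma,\zeta)$ ranges in a compact subset of $T_c$ and $n$ is large, then $(s_0+\sigma/n,\,i+\zeta/n)\in W$. For such points $F_n(\sigma,\zeta)\in\Omega$, and by \eqref{product}
$$r_{j,n}(F_n(\sigma,\zeta))=\frac{a_j(s_0+\sigma/n)}{a_j(s_0)}\,\zeta+in\Big(\frac{a_j(s_0+\sigma/n)}{a_j(s_0)}-1\Big)\ \longrightarrow\ \zeta+i\alpha_j\sigma.$$
Rescale $\Omega$ at the points $F_n(0,1)$. By Lemma \ref{rescale} we obtain in the limit a domain in $\G$, a map on $T_c$ and two functions which satisfy the assumptions of Lemma \ref{wedge}. Thus $\alpha_0=\alpha_1$. Since $s_0$ is arbitrary, $\log(a_0/a_1)$ has zero derivative on $(0,1)$, and it is constant on $[0,1]$ by continuity.
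\end{proof}

\section{Gromov hyperbolic convex domains of \texorpdfstring{$\C^q$}{Cq}}\label{sec:main}

We first attach to each horofunction a family of discs and a family of functions. Recall the map $\Phi$ from Theorem \ref{WW}.

\begin{lemma}\label{calibrate}
Let $D\in\G$, let $h\in\partial_HD$ and set $\xi:=\Phi(h)$. There are holomorphic maps $\varphi_z\colon\H\to D$ and $\rho_z\colon D\to\H$, indexed by $z\in D$, such that
\begin{enumerate}
\item $\varphi_z(1)=z$ and $\rho_z(z)=1$;
\item $t\mapsto\varphi_z(e^t)$, $t\geq0$, is a geodesic ray representing $\xi$;
\item $\langle\rho_z,\varphi_x\rangle\geq e^{h(z)-h(x)}$ for all $z,x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(w_n)$ be a sequence in $D$ converging to $h$ in $\overline D^H$, and hence to $\xi$ in $\overline D^G$. Fix $z\in D$ and set $T_n:=e^{d_D(z,w_n)}$, which tends to $+\infty$. Theorem \ref{lempert} provides maps $\varphi_n,\rho_n$ with $\rho_n\circ\varphi_n=\id_\H$, $\varphi_n(1)=z$ and $\varphi_n(T_n)=w_n$. Along a subsequence they converge locally uniformly to maps $\varphi_z\colon\H\to D$ and $\rho_z\colon D\to\H$ satisfying (1). The ray in (2) is a limit of geodesic segments from $z$ to $w_n$, so it represents $\xi$.

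For $1\leq t\leq T_n$ we have $d_D(\varphi_n(t),w_n)-d_D(z,w_n)=-\log t$, whence
$$h(\varphi_z(t))=h(z)-\log t,\qquad\forall\,t\geq1.$$
For $y\in D$, by \eqref{halfplane},
$$d_D(y,w_n)-d_D(z,w_n)\geq d_\H(\rho_n(y),T_n)-\log T_n\geq-\log\Re\rho_n(y),$$
whence $\Re\rho_z(y)\geq e^{h(z)-h(y)}$. Taking $y=\varphi_x(t)$ we get $\Re\rho_z(\varphi_x(t))\geq t\,e^{h(z)-h(x)}$ for all $t\geq1$, and (3) follows from \eqref{JWC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{WW} and \ref{known}(2) it is enough to show that $\Phi$ is injective, since a continuous bijection between compact Hausdorff spaces is a homeomorphism. Let $h,\widetilde h\in\partial_HD$ satisfy $\Phi(h)=\Phi(\widetilde h)$. Let $(\varphi_z,\rho_z)$ and $(\widetilde\varphi_z,\widetilde\rho_z)$ be the corresponding families given by Lemma \ref{calibrate}.

Fix $z,x\in D$. The rays $\varphi_x(e^t)$ and $\widetilde\varphi_z(e^t)$ represent the same point of $\partial_GD$, so they are asymptotic. By Lemma \ref{calibrate}(3) and Theorem \ref{det},
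$$e^{h(z)-h(x)}\,e^{\widetilde h(x)-\widetilde h(z)}\leq\langle\rho_z,\varphi_x\rangle\langle\widetilde\rho_x,\widetilde\varphi_z\rangle=\langle\rho_z,\widetilde\varphi_z\rangle\langle\widetilde\rho_x,\varphi_x\rangle.$$
Both factors on the right are at most $1$, because $\rho_z\circ\widetilde\varphi_z$ and $\widetilde\rho_x\circ\varphi_x$ fix the point $1$. Thus
$$h(z)-\widetilde h(z)\leq h(x)-\widetilde h(x),\qquad\forall\,z,x\in D.$$
So $h-\widetilde h$ is constant, and it vanishes at the base point.
\end{proof}

The next example shows that some control on the rescalings of the domain is needed, even when the boundary is very regular.

\begin{example}\label{sharp}
For every $m\geq2$ there is a bounded strictly convex domain in $\C^2$, with boundary of class $C^{m-1}$, whose big and small horospheres do not coincide.

Set $M:=m+1$ and $\theta:=\pi/(2M)$. For $z=x+iy\in\C$ define
$$f(z):=(y\cos\theta-x\sin\theta)_+^m+(-y\cos\theta-x\sin\theta)_+^m.$$
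This function is convex, of class $C^{m-1}$ and positively homogeneous of degree $m$. Its zero set is the closed sector $\{|\arg z|\leq\theta\}$. The domain
$$D:=\{(z,w)\in\C^2:\ f(z)+|z|^{2M}+|w|^2<\Re w\}$$
is bounded and strictly convex, with $C^{m-1}$ boundary. The closed cone $\{\Re z^m\leq0\}$ meets the zero set of $f$ only at $0$, so there is $c>0$ such that $f(z)\geq-c\,\Re z^m$ on $\C$. Hence both $w$ and $w+cz^m$ map $D$ to $\H$.

The maps $\zeta\mapsto(\zeta^{1/M},\zeta)$ and $\zeta\mapsto(0,\zeta)$ send the disc $\Lambda:=\{2|\zeta|^2<\Re\zeta\}$ into $D$. Moreover $d_\Lambda(s,t)\leq\log(2s/t)$ for $0<t<s\leq1/4$. Set $p:=(0,1/4)$, $P_t:=(t^{1/M},t)$ and $Q_t:=(0,t)$. Using the first disc and the function $w$ we obtain
$$d_D(P_s,P_t)-d_D(P_t,p)\leq\log\frac{2s}t-\log\frac1{4t}=\log(8s).$$
Using the function $w+cz^m$ and the second disc we obtain
$$d_D(P_s,Q_t)-d_D(Q_t,p)\geq\log\frac{cs^{m/M}}t-\log\frac1{2t}=\log(2cs^{m/M}).$$
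Both $P_t$ and $Q_t$ tend to $\xi=0$ as $t\to0$. For small $s$ we have $8s<2cs^{m/M}$, so the limit \eqref{limit} does not exist at the point $P_s$.
\end{example}

\section{The approaching geodesics property}\label{sec:approach}

We begin with the uniqueness of the geodesic line in the model domains.

\begin{lemma}\label{model}
Let $\Omega\in\G$, $L\in\L(\Omega)$ and $b,v\in\C^q$ be such that $b+\zeta v\in\Omega$ and $L(b+\zeta v)=\zeta$ for all $\zeta\in\H$. Then every geodesic line contained in a bounded $d_\Omega$-neighborhood of the geodesic line $\eta_*(t):=b+e^tv$ has the same image as $\eta_*$.
\end{lemma}

\begin{proof}
We first claim that every holomorphic map $\varphi\colon\H\to\Omega$ with $L\circ\varphi=\id_\H$ has the form $\varphi(\zeta)=b'+\zeta v$. Applying \eqref{JWC} to all the functions $L_1\in\L(\Omega)$, we see that $v':=\lim_{t\to+\infty}\varphi(t)/t$ exists and that $L_1^\flat(v')=\langle L_1,\varphi\rangle\geq0$. Hence $\Re L_1(\varphi(\zeta)-\zeta v')\geq0$ for all $L_1$, and $\varphi(\zeta)-\zeta v'$ takes values in $\overline\Omega$. The function $L$ vanishes on these values, so they lie in $\partial\Omega$. By Theorem \ref{known}(1) we get $\varphi(\zeta)=b'+\zeta v'$.

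To see that $v'=v$, notice that also $L_1^\flat(v)\geq0$ for all $L_1\in\L(\Omega)$. Fix $x\in\Omega$. The map $(\zeta_1,\zeta_2)\mapsto x+\zeta_1v+\zeta_2v'$ sends $\H\times\H$ into $\Omega$. Therefore the discs
$$\varphi_0(\zeta):=x+\zeta(2v+v'),\qquad\varphi_1(\zeta):=x+\zeta(v+2v')$$
satisfy $d_\Omega(\varphi_0(t),\varphi_1(t))\leq\log2$ for all $t>0$. Theorem \ref{det}, applied to $L$ and $L_1$, gives $3L_1^\flat(v+2v')=3L_1^\flat(2v+v')$. As $L_1$ is arbitrary, $v'=v$, and the claim is proved.

Let now $\eta$ be a geodesic line as in the statement. It has the same two endpoints in $\partial_G\Omega$ as $\eta_*$, and we give it the same orientation. Consider the Busemann functions
$$h_\pm(z):=\lim_{T\to+\infty}\big[d_\Omega(z,\eta_*(\pm T))-T\big],\qquad g_\pm(z):=\lim_{T\to+\infty}\big[d_\Omega(z,\eta(\pm T))-T\big].$$
By Theorem \ref{main} the differences $h_\pm-g_\pm$ are constants $c_\pm$. Both $h_++h_-$ and $g_++g_-$ have minimum $0$, attained on $\eta_*$ and on $\eta$ respectively. So $c_++c_-=0$, and after a shift of the parameter of $\eta$ we may assume that $h_\pm=g_\pm$. Thus $h_\pm(\eta(t))=\mp t$.

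Applying \eqref{halfplane} to the functions $L$ and $1/L$ we find
$$h_+\geq-\log\Re L,\qquad h_-\geq-\log\Re(1/L).$$
Hence $\Re L(\eta(t))\geq e^t$ and $|L(\eta(t))|\leq e^t$, that is, $L(\eta(t))=e^t$.

Given $s<t$, Theorem \ref{lempert} provides a holomorphic map $\varphi\colon\H\to\Omega$ with $\varphi(e^s)=\eta(s)$ and $\varphi(e^t)=\eta(t)$. The map $L\circ\varphi$ has two fixed points, so it is the identity. By the claim, $\eta(s)-e^sv=\eta(t)-e^tv$. Therefore $\eta(t)=b'+e^tv$ for a constant $b'$. Letting $t\to-\infty$, Theorem \ref{known}(2) gives $b'=b$.
\end{proof}

\begin{proposition}\label{tangent}
Let $D\in\G$ and $\xi\in\partial D$. Assume that there is $\nu\in\C^q$ such that, for every $\zeta\in\H$, we have $\xi+s\zeta\nu\in D$ for all small $s>0$. Then any two geodesic rays with endpoint $\xi$ are strongly asymptotic.
\end{proposition}

At a $C^1$ boundary point the inner normal has this property. So the proposition, together with Theorem \ref{known}(2), gives point (1) of Theorem \ref{approach}.

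\begin{proof}
We may assume that $\xi=0$ and $\nu\in D$. Let $\ell$ be a linear functional with $\Re\ell>0$ on $D$. Since $\Re(\zeta\ell(\nu))>0$ for all $\zeta\in\H$, the number $\ell(\nu)$ is real and positive, and we normalize it to be $1$. By convexity the open sets $\{\zeta\in\H:s\zeta\nu\in D\}$ increase to $\H$ as $s\searrow0$.

Let $\gamma_1,\gamma_2$ be geodesic rays with endpoint $0$. The curve $t\mapsto e^{-t}\nu$, $t\geq0$, is a quasi-geodesic \cite[Theorem 3.1]{Zim1} with the same endpoint. By the Morse lemma both rays lie within some distance $R$ of the segment $\{s\nu:0<s\leq1\}$.

Suppose that the rays are not strongly asymptotic. By \eqref{strong} there are $\varepsilon>0$ and $t_n\to+\infty$ such that
\begin{equation}\label{apart}
d_D(\gamma_1(t_n),\gamma_2(t))\geq\varepsilon,\qquad\forall\,t\geq0.
\end{equation}
Choose $s_n\to0$ with $d_D(\gamma_1(t_n),s_n\nu)\leq R$, and rescale $D$ at the points $s_n\nu$. We apply Lemma \ref{rescale} to the affine maps $\zeta\mapsto s_n\zeta\nu$, to the functions $\ell/s_n$ and to the geodesics $\gamma_j(t_n+\cdot)$. In the limit we obtain data $\Omega,b,v,L$ as in Lemma \ref{model}, and two geodesic lines $\eta_1,\eta_2$ of $\Omega$.

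Fix $j$ and $t$, and choose $s_n'$ with $d_D(\gamma_j(t_n+t),s_n'\nu)\leq R$. Using $\ell$ we see that $|\log(s_n'/s_n)|\leq d_D(s_n'\nu,s_n\nu)$, which is bounded. Passing to the limit, $\eta_j(t)$ is within distance $R$ of the line $\eta_*$. By Lemma \ref{model} the lines $\eta_1$ and $\eta_2$ have the same image, so $\eta_1(0)=\eta_2(t)$ for some $t\in\R$. Then $d_D(\gamma_1(t_n),\gamma_2(t_n+t))\to0$, contradicting \eqref{apart}.
\end{proof}

Our counterexample has a conical point. Gromov hyperbolic convex domains with such a point were constructed in \cite{Zim2}. Here the cone is chosen so as to contain a one-parameter family of parallel complex geodesics.

\begin{proof}[Proof of point (2) of Theorem \ref{approach}]
Let $V:=\H\times\H\times\C^{q-2}$, with coordinates $z=(z_1,z_2,z')$. Write $z_j=x_j+iy_j$ and $s=s(z):=x_1+x_2$. Choose a smooth convex function $\chi\colon\R\to[0,+\infty)$ which vanishes on $[1/3,2/3]$ and satisfies $\chi(0)>1$, $\chi(1)>1$. On $V$ define
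$$N(z):=\frac{y_1^2}{x_1}+\frac{y_2^2}{x_2}+\frac{\|z'\|^2}s+s\,\chi\Big(\frac{x_1}s\Big)-s.$$
Each term is convex, because $(u,t)\mapsto tg(u/t)$ is convex on $\{t>0\}$ whenever $g$ is convex. So $N$ is smooth, convex and positively homogeneous of degree one. It is also strictly plurisubharmonic. Indeed $y_j^2/x_j$ is strictly subharmonic in $z_j$, and the third term has positive Levi form on the nonzero vectors $(0,0,X')$.

For $\varepsilon\in[0,1]$ set
$$D_\varepsilon:=\{z\in V:\ N(z)+\varepsilon|z_1+z_2|^2<0\},\qquad D:=D_1.$$
These are nonempty convex domains, $D_\varepsilon=\varepsilon^{-1}D$ for $\varepsilon>0$, and $D_0$ is the tangent cone of $D$ at $0$. On $\{N\leq0\}$ we have $\chi(x_1/s)\leq1$, $y_j^2\leq sx_j$ and $\|z'\|\leq s$. Hence $\{N\leq0,\ s=1\}$ is a compact subset of $V$. It follows that $D_\varepsilon$ is $\C$-proper and that $\overline{D_\varepsilon}\setminus\{0\}\subset V$. On $D$ we have $s^2<-N\leq s$, so $s<1$ and $D$ is bounded.

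The defining function of $D_\varepsilon$ is convex and takes negative values, so its gradient does not vanish on its zero set. Thus $\partial D_\varepsilon\setminus\{0\}$ is smooth and strongly pseudoconvex. In particular every $D_\varepsilon$ has simple boundary.

\smallskip
\textit{The domain $D$ is Gromov hyperbolic.} We use Theorem \ref{known}(3). Let $\Omega=\lim A_nD$ be a $\C$-proper limit of affine images of $D$. Fix $x\in\Omega$, so that $(A_n)$ is a rescaling at the points $w_n:=A_n^{-1}x$. If $(B_n)$ is another rescaling at the same points, then by Lemma \ref{rescale}(2) the maps $A_nB_n^{-1}$ and their inverses subconverge. So the two limit domains are affinely equivalent. It is therefore enough to find, along a subsequence, one rescaling at $(w_n)$ whose limit has simple boundary.

Set $\varepsilon_n:=s(w_n)\in(0,1)$ and $p_n:=w_n/\varepsilon_n\in D_{\varepsilon_n}$. We may assume that $\varepsilon_n\to\varepsilon\in[0,1]$ and $p_n\to p\in V$. If $p\in D_\varepsilon$, the dilations by $1/\varepsilon_n$ form a rescaling with limit $D_\varepsilon$, and we are done.

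Otherwise $p\in\partial D_\varepsilon\setminus\{0\}$. Let $\delta_n\to0$ be the Euclidean distance from $p_n$ to $\partial D_{\varepsilon_n}$. Choose orthonormal affine coordinates $(Z,w)\in\C^{q-1}\times\C$, centered at a boundary point nearest to $p_n$, in which $p_n=(0,\delta_n)$. On a fixed neighborhood of the origin $D_{\varepsilon_n}$ is given by $\Re w>g_n(Z,\Im w)$, where $g_n(0)=0$ and $dg_n(0)=0$. The defining functions converge smoothly near $p$, so we may assume that $(g_n)$ converges in $C^2$. By Taylor's formula, the maps $(Z,w)\mapsto(Z/\sqrt{\delta_n},w/\delta_n)$ send $p_n$ to $(0,1)$ and send $D_{\varepsilon_n}$ to domains converging to
$$\{\Re w>Q(Z)\}.$$
Here $Q$ is a nonnegative real quadratic form, which is strictly plurisubharmonic since $p$ is a strongly pseudoconvex point. This domain is $\C$-proper. Along a holomorphic disc in its boundary $Q(Z)$ is harmonic, so $Z$ is constant, and then so is $w$. Hence $D\in\G$.

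\smallskip
\textit{Complex geodesics do not approach.} Consider the bounded convex domain
$$\Lambda:=\Big\{\zeta\in\H:\ \frac{(\Im\zeta)^2}{\Re\zeta}-\Re\zeta+|\zeta|^2<0\Big\}.$$
By the Cauchy--Schwarz inequality $(y_1+y_2)^2/s\leq y_1^2/x_1+y_2^2/x_2$, so the function $\pi(z):=z_1+z_2$ maps $D$ into $\Lambda$. For $\lambda\in[1/3,2/3]$ the map
$$\varphi_\lambda(\zeta):=(\lambda\zeta,(1-\lambda)\zeta,0)$$
sends $\Lambda$ into $D$, and $\pi\circ\varphi_\lambda=\id_\Lambda$. Up to a Riemann map, each $\varphi_\lambda$ is thus a complex geodesic.

Since $\Lambda$ is symmetric with respect to the real axis, $\Lambda\cap\R=(0,1)$ is a geodesic line of $\Lambda$. Let $r(t)$, $t\geq0$, be a ray in this line with $r(t)\to0$. The geodesic rays $\gamma_\lambda(t):=\varphi_\lambda(r(t))$ all converge to the origin, so they are asymptotic by Theorem \ref{known}(2). On the other hand $z_1$ and $z_2$ map $D$ to $\H$. Hence for all $t,t'\geq0$ and $\lambda\neq\mu$,
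\begin{align*}
d_D(\gamma_\lambda(t),\gamma_\mu(t'))&\geq\max\Big\{\Big|\log\frac{\lambda r(t)}{\mu r(t')}\Big|,\Big|\log\frac{(1-\lambda)r(t)}{(1-\mu)r(t')}\Big|\Big\}\\
&\geq\frac12\Big|\log\frac{\lambda(1-\mu)}{\mu(1-\lambda)}\Big|>0.
\end{align*}
So no two of these rays are strongly asymptotic.
\end{proof}

\section{Locally convexifiable domains}\label{sec:local}

In this section we prove Theorem \ref{local}. We denote by $\kappa_D$ the Kobayashi--Royden metric. Recall from \cite{Roy} that $d_D$ is the infimum of the $\kappa_D$-lengths of piecewise $C^1$ curves. Recall also Royden's localization lemma \cite[Lemma 2]{Roy}, which in our normalization reads
\begin{equation}\label{royden}
\kappa_D(x;X)\leq\kappa_{U\cap D}(x;X)\leq\coth\Big(\frac{d_D(x,D\setminus U)}2\Big)\,\kappa_D(x;X),\qquad x\in U\cap D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\xi$ be a Gromov convexifiable point, with $U,\Psi,G$ as in the definition. We use $\Psi$ as a chart, so that $U\cap D=U\cap G$. After shrinking, we may assume that in this chart $U$ is a ball centered at $\xi$, and that $p\notin U$. We will choose concentric balls $B_1\Subset B_2\Subset B_3\Subset B_4\Subset U$. Fix $o\in G$ and write $|x|:=d_G(o,x)$. Gromov products based at $o$ refer to $d_G$. The letters $C,c$ denote positive constants depending only on these choices.

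\smallskip
\textit{Step 1: comparison of the metrics.} Applying \eqref{royden} to $D$ and to $G$, we find on $U\cap D$
\begin{equation}\label{ratio}
\tanh\Big(\frac{d_D(x,D\setminus U)}2\Big)\leq\frac{\kappa_D(x;X)}{\kappa_G(x;X)}\leq\coth\Big(\frac{d_G(x,G\setminus U)}2\Big).
\end{equation}
Since $D$ and $G$ are bounded, the two distances in \eqref{ratio} are bounded away from $0$ on $\overline{B_4}\cap D$. So there is $\lambda\geq1$ such that $\lambda^{-1}\kappa_G\leq\kappa_D\leq\lambda\kappa_G$ on this set.

By Theorem \ref{known}(2) the product $(x|y)_o$ is bounded for $x\in\overline{B_3}\cap G$ and $y\in G\setminus B_4$. Thus $d_G(x,G\setminus B_4)\geq|x|-C$ for such $x$. A curve in $D$ from $x$ to $D\setminus U$ must reach $\partial B_4$, whence
\begin{equation}\label{escape}
d_D(x,D\setminus U)\geq(|x|-C)/\lambda.
\end{equation}
Inserting these two estimates in \eqref{ratio} we obtain
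\begin{equation}\label{close}
|\kappa_D(x;X)-\kappa_G(x;X)|\leq Ce^{-|x|/\lambda}\,\kappa_G(x;X),\qquad\forall\,x\in\overline{B_3}\cap D.
\end{equation}

If $y$ lies on a geodesic segment of $G$ from $x$ to $x'$, then $(y|x)_o\geq(x|x')_o$. So we can choose $B_2$ so small that every geodesic segment of $G$ with endpoints in $\overline{B_2}$ lies in $B_3$. By Theorem \ref{lempert} any two points of $G$ are joined by a smooth geodesic segment whose $\kappa_G$-length equals their distance. Therefore $d_D\leq\lambda d_G$ on $\overline{B_2}\cap D$.

\smallskip
\textit{Step 2: almost minimizing curves.} Let $z\in D\setminus\overline{B_2}$, $w\in B_1\cap D$ and $0<\varepsilon\leq1$. Let $\sigma$ be a piecewise $C^1$ curve in $D$ from $z$ to $w$, of $\kappa_D$-length at most $d_D(z,w)+\varepsilon$. Let $x$ be its last point on $\partial B_2$. An arc of $\sigma$ lying after $x$, with endpoints $y$ and $y'$, has $\kappa_G$-length at most
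$$\lambda\,(d_D(y,y')+1)\leq\lambda^2d_G(y,y')+\lambda.$$
So the part of $\sigma$ from $x$ to $w$, parametrized by $\kappa_G$-arclength, is a $(\lambda^2,1)$-quasi-geodesic of $G$.

By Theorem \ref{known}(2) we have $(x|w)_o\leq C$. By the Morse lemma this part of $\sigma$ contains a point $y_0$ with $|y_0|\leq R$, where $R$ does not depend on $z$, $w$ or $\sigma$. The set $\{y\in\overline{B_2}\cap G:|y|\leq R\}$ is a compact subset of $D$. It follows that
\begin{equation}\label{visible}
d_D(z,w)\geq d_D(z,p)+d_D(p,w)-C,\qquad\forall\,z\in D\setminus\overline{B_2},\ w\in B_1\cap D.
\end{equation}

\smallskip
\textit{Step 3: existence of the limit.} Fix $z\in D$; we may choose the balls so that $z\notin\overline{B_2}$. Fix $T>0$, and let $w,w'\in B_1\cap D$ be so close to $\xi$ that $|w|>R+T$ and $(w|w')_o\geq T$. Let $\sigma$ be as in Step 2, and let $\tau\colon[0,S]\to\overline{B_2}$ be its part from $y_0$ to $w$, parametrized by $\kappa_G$-arclength. Then $S>T$ and $|\tau(t)|\geq t/\lambda^2-C$. Set $y:=\tau(T)$, so that $|y|\leq R+T$. Integrating \eqref{close} along $\tau|_{[T,S]}$ we get
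\begin{equation}\label{lower}
d_D(z,w)+\varepsilon\geq d_D(z,y)+d_G(y,w)-Ce^{-cT}.
\end{equation}

By the Morse lemma, a geodesic segment of $G$ from $y$ to $w$ stays within a uniform distance of $\tau([T,S])$. Hence $(y|w)_o\geq T/\lambda^2-C$, and by \eqref{fourpoint} also $(y|w')_o\geq T/\lambda^2-C$. Let $g$ be a smooth geodesic segment of $G$ from $y$ to $w'$; it lies in $B_3$. Parametrize it so that $M:=\min_t|g(t)|$ is attained at $t=0$. Then $M\geq T/\lambda^2-C$ and
$$|g(t)|\geq\max\{M,|t|-M\}\geq(M+|t|)/3.$$
Integrating \eqref{close} along $g$ we get
\begin{equation}\label{upper}
d_D(z,w')\leq d_D(z,y)+d_G(y,w')+Ce^{-cT}.
\end{equation}

Set $u_z(w):=d_D(z,w)-|w|$. Subtracting \eqref{lower} from \eqref{upper} and letting $\varepsilon\to0$, we obtain
$$u_z(w')-u_z(w)\leq\sup_{|y|\leq R+T}\Big|\big(d_G(y,w')-|w'|\big)-\big(d_G(y,w)-|w|\big)\Big|+Ce^{-cT}.$$
By Theorem \ref{main} applied to $G$, the supremum tends to $0$ as $w,w'\to\xi$. Since $T$ is arbitrary and the roles of $w$ and $w'$ can be exchanged, $u_z(w)$ has a finite limit as $w\to\xi$. This holds for every $z\in D$, and $d_D(z,w)-d_D(w,p)=u_z(w)-u_p(w)$. So the limit \eqref{limit} exists.

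\smallskip
\textit{Step 4: the global statement.} Assume that every boundary point is Gromov convexifiable. By \eqref{escape} we have $d_D(p,x)\to+\infty$ as $x\to\partial D$, so $(D,d_D)$ is complete, proper and geodesic. By Step 3 the identity extends to a continuous map $\overline D\to\overline D^H$. This map sends $\partial D$ to $\partial_HD$, and it is surjective by compactness.

Suppose that two distinct points $\xi,\xi'\in\partial D$ have the same image $h$, and let $w_n\to\xi$ and $w_n'\to\xi'$. The triangle inequality gives, for the Gromov product of $d_D$,
$$\liminf_{n\to\infty}\,(w_n|w_n')_p\geq-h(z),\qquad\forall\,z\in D.$$
A horofunction of a proper geodesic space is unbounded from below, so $(w_n|w_n')_p\to+\infty$. This contradicts \eqref{visible}, applied with $\xi'\notin\overline{B_2}$. Thus the map is injective, and hence a homeomorphism.
\end{proof}

\section{Dynamics of non-expanding self-maps}

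Several results of \cite[Section 6]{AFGG} hold in any proper geodesic Gromov hyperbolic space whose horofunction and Gromov compactifications are equivalent. By Theorem \ref{main} they apply to every $D\in\G$. We record Julia's lemma and \cite[Theorem 6.32]{AFGG}. For $\eta\in\overline D^*\setminus D$, let $E_p(\eta,R)$ be the set where the horofunction centered at $\eta$ and vanishing at $p$ is smaller than $\log R$. For a non-expanding map $f\colon D\to D$, define the dilation $\lambda_{\eta,p}$ by
$$\log\lambda_{\eta,p}:=\liminf_{z\to\eta}\big[d_D(z,p)-d_D(f(z),p)\big].$$

\begin{corollary}
Let $D\in\G$ and let $f\colon D\to D$ be non-expanding, for instance holomorphic.
\begin{enumerate}
\item If $\lambda_{\eta,p}<+\infty$, then there is $\xi\in\overline D^*\setminus D$ such that
$$f(E_p(\eta,R))\subseteq E_p(\xi,\lambda_{\eta,p}R),\qquad\forall\,R>0.$$
\item If the forward orbits of $f$ are unbounded in $(D,d_D)$ and $\zeta$ is their common limit, then $\lambda_{\zeta,p}$ does not depend on $p$, and
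$$\lim_{n\to\infty}\frac{d_D(p,f^n(p))}n=-\log\lambda_{\zeta,p}.$$
\end{enumerate}
\end{corollary}

We close with three questions which our arguments leave open.
\begin{enumerate}
\item Does the limit \eqref{limit} exist in every smoothly bounded pseudoconvex domain of finite type in $\C^2$? This is part of \cite[Question 1]{AF1}. Our proof uses convexity both through Lempert's theorem and through convex combinations of discs.
\item Does Theorem \ref{det} hold for Gromov hyperbolic $\C$-convex domains?
\item Can the domain in Example \ref{sharp} be chosen with $C^\infty$ boundary?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ab88} M. Abate, {\sl Horospheres and iterates of holomorphic maps}, Math. Z. {\bf 198} (1988), 225--238.

\bibitem{AbBook} M. Abate, {\sl Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{Ab90} M. Abate, {\sl The Lindel\"of principle and the angular derivative in strongly convex domains}, J. Analyse Math. {\bf 54} (1990), 189--228.

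\bibitem{ABF} L. Arosio, F. Bracci, M. Fiacchi, {\sl The pluricomplex Poisson kernel for convex finite type domains}, arXiv:2509.26230.

\bibitem{AF1} L. Arosio, M. Fiacchi, {\sl On the approaching geodesics property}, Boll. Unione Mat. Ital. {\bf 18} (2025); arXiv:2501.05876.

\bibitem{AF2} L. Arosio, M. Fiacchi, {\sl The Julia--Wolff--Carath\'eodory theorem in convex finite type domains}, J. Reine Angew. Math. {\bf 827} (2025), 59--114.

\bibitem{AFGG} L. Arosio, M. Fiacchi, S. Gontard, L. Guerini, {\sl The horofunction boundary of a Gromov hyperbolic space}, Math. Ann. {\bf 388} (2024), 1163--1204.

\bibitem{BB} Z. M. Balogh, M. Bonk, {\sl Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. {\bf 75} (2000), 504--533.

\bibitem{Barth} T. J. Barth, {\sl Convex domains and Kobayashi hyperbolicity}, Proc. Amer. Math. Soc. {\bf 79} (1980), 556--558.

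\bibitem{Ben} Y. Benoist, {\sl Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 97} (2003), 181--237.

\bibitem{BC} K. Biswas, S. Chatterjee, {\sl On the approaching geodesic property via the quotient invariant}, arXiv:2512.03986.

\bibitem{BCS} K. Biswas, S. Chatterjee, A. D. Sarkar, {\sl On the exponential convergence of Kobayashi geodesics in strongly convex domains}, arXiv:2607.17259.

\bibitem{BGZ} F. Bracci, H. Gaussier, A. Zimmer, {\sl Homeomorphic extension of quasi-isometries for convex domains in $\C^d$ and iteration theory}, Math. Ann. {\bf 379} (2021), 691--718.

\bibitem{BS} F. Bracci, A. Saracco, {\sl Hyperbolicity in unbounded convex domains}, Forum Math. {\bf 21} (2009), 815--825.

\bibitem{BH} M. Bridson, A. Haefliger, {\sl Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. {\bf 319}, Springer, Berlin, 1999.

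\bibitem{CGMS} V. S. Chandel, S. Gorai, A. Maitra, A. D. Sarkar, {\sl Horofunction compactifications and local Gromov model domains}, arXiv:2512.06321.

\bibitem{Fr} S. Frankel, {\sl Applications of affine geometry to geometric function theory in several complex variables, I}, Proc. Sympos. Pure Math. {\bf 52}, Part 2, Amer. Math. Soc., 1991, 183--208.

\bibitem{JP} M. Jarnicki, P. Pflug, {\sl Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, Berlin, 2013.

\bibitem{Lem} L. Lempert, {\sl La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France {\bf 109} (1981), 427--474.

\bibitem{NOT} N. Nikolov, A. Y. \"Okten, P. J. Thomas, {\sl Local and global notions of visibility with respect to Kobayashi distance, a comparison}, arXiv:2210.10007.

\bibitem{Roy} H. L. Royden, {\sl Remarks on the Kobayashi metric}, in: Several complex variables II, Lecture Notes in Math. {\bf 185}, Springer, 1971, 125--137.

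\bibitem{Sar} A. D. Sarkar, {\sl Localization of the Kobayashi distance for any visibility domain}, arXiv:2209.07782.

\bibitem{WW} C. Webster, A. Winchester, {\sl Boundaries of hyperbolic metric spaces}, Pacific J. Math. {\bf 221} (2005), 147--158.

\bibitem{Zim1} A. Zimmer, {\sl Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. {\bf 365} (2016), 1425--1498.

\bibitem{Zim2} A. Zimmer, {\sl Subelliptic estimates from Gromov hyperbolicity}, Adv. Math. {\bf 402} (2022), 108334; arXiv:1904.10861.

\end{thebibliography}

\end{document}
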